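# A short proof of Ganter's theorems on power operations in orbifold Tate K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe Ganter's power operation by one formula on vector bundles: a tensor product of eigenspaces, one for each cycle of a permutation. A vector in such an eigenspace is determined by any one of its coordinates. This observation gives a direct proof of the axioms of a total power operation. Taking invariants in the same formula computes the total symmetric power.

## 1. Introduction

### 1.1 Definitions

Groupoids are topological and functors are continuous. A vector bundle on a groupoid is a finite-rank complex vector bundle on its space of objects, with a continuous linear action of the arrows. Put $e(a)=\exp(2\pi\sqrt{-1}\,a)$.

A *loop* of $X$ is an automorphism of an object. The inertia groupoid $\Lambda X$ has the loops as objects, and arrows $h\colon g\to hgh^{-1}$. In particular, $g$ is an automorphism of the object $g$.

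A *rotation bundle* on $X$ is a family $V=(V_a)_{a\in\mathbb Q_{\ge0}}$ of vector bundles on $\Lambda X$ such that

$$g\text{ acts on the fibre }V_a(g)\text{ as multiplication by }e(a).\tag{R}$$

We call $a$ the *weight*. We also require local finiteness: for each $N$, locally only finitely many $V_a$ with $a\le N$ are nonzero. Weights add under tensor products, and $K_{Tate}(X)$ is the Grothendieck ring of rotation bundles.

Ganter [G13], adapting Devoto [De], assumes that there is an $r\geq1$ with $g^r=1$ for all loops $g$. Then (R) forces all weights into $\frac1r\mathbb Z$, local finiteness is automatic, and $V\mapsto\sum_a[V_a]q^a$ identifies our ring with hers. Disjoint unions go to products, which are her completed sums.

The groupoid $SX=\coprod_{n\ge0}X^n/\!/\Sigma_n$ has as objects the finite sequences $(x_i)_{i\in I}$ of objects of $X$. An arrow $h$ consists of a bijection of index sets, written $i\mapsto hi$, and arrows $h_i\colon x_i\to x'_{hi}$. Let $\iota\colon X\to SX$ be the inclusion of one-term sequences. Concatenation gives a functor $\mu\colon SSX\to SX$ and an equivalence $\kappa\colon SX\times SY\to S(X\sqcup Y)$.

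### 1.2 The theorems

Ganter defines an operation $P^{Tate}\colon K_{Tate}(X)\to K_{Tate}(SX)$. We recall her definition in §5.

**Theorem A** ([G13, Theorem 3.16]). *$P=P^{Tate}$ is a total power operation. That is, it is natural in $X$ and has the following properties.*

1. *Comodule property: $\iota^*\circ P=\mathrm{id}$ and $P\circ P=\mu^*\circ P$.*
2. *Exponentiality: $P(0)=1$ for $X=\emptyset$, and $\kappa^*P(a,b)=P(a)\boxtimes P(b)$ for $(a,b)\in K_{Tate}(X\sqcup Y)$.*

Write $B\Sigma_n=\mathrm{pt}/\!/\Sigma_n$. Let $\delta_n\colon B\Sigma_n\times X\to SX$ be the diagonal $(\sigma,g)\mapsto(\sigma;g,\dots,g)$, and let $\varepsilon\colon B\Sigma_n\times X\to X$ be the projection. The transfer $\varepsilon_!$ is Kan extension along $\Lambda\varepsilon$. Explicitly,

$$(\varepsilon_!U)(g)=\bigoplus_{[\sigma]}U(\sigma,g)^{C(\sigma)},$$

where $[\sigma]$ runs over the conjugacy classes of $\Sigma_n$ and $C(\sigma)$ is the centralizer. The total symmetric power is

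$$S_t^{Tate}(F)=\sum_{n\ge0}\varepsilon_!\,\delta_n^*P^{Tate}(F)\,t^n .$$

For $k\ge1$ put

$$(\beta_kV)_w(g)=\{v\in V_{kw}(g^k): gv=e(w)v\}.$$

This is the fixed space of the operator $e(-w)g$, whose $k$th power is $1$ by (R). So $\beta_kV$ is a rotation bundle, and $\beta_k$ defines an additive operation on $K_{Tate}(X)$. Let $S_t$ be the ordinary total symmetric power, determined by $S_t[V]=\sum_n[\mathrm{Sym}^nV]\,t^n$ and $S_t(a+b)=S_t(a)S_t(b)$.

**Theorem B** ([G13, Theorem 3.23]). *For every $F\in K_{Tate}(X)$,*

$$S^{Tate}_t(F)=\prod_{k\ge1}S_{t^k}(\beta_kF).$$

### 1.3 Previous work

The underlying idea is due to Dijkgraaf, Moore, Verlinde and Verlinde [DMVV]. A loop in a symmetric power splits into long loops, one for each cycle, and on a loop of length $k$ one replaces $q$ by $q^{1/k}$.

Ganter first constructed the operations for global quotients [G07]. To handle iterated powers, she introduced an auxiliary theory for each loop length.

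To my knowledge, the simplest existing proofs of Theorems A and B in full generality are those of [G13]. There, the proof of Theorem A adjoins roots of central automorphisms to groupoids and constructs equivalences with groupoids of long loops. It then reduces to the comodule property of Atiyah's operation through two diagrams of groupoids. Theorem B is proved with a further large diagram of pullbacks and transfers.

Huan [H] constructed the corresponding operations in quasi-elliptic cohomology, also using intermediate groupoids and rescaling maps. Huan and Young [HY] gave a Real version.

Barthel, Berwick-Evans and Stapleton [BBS] obtain power operations and their relations by pulling back finite covers. Their operations act on functions on moduli stacks and give complexified theories. Davies and Linskens [DL] construct global $E_\infty$ refinements of Tate K-theory, leaving equivariant power operations to future work.

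### 1.4 What is new

The theorems are Ganter's. What is new is the description (1)–(2) below and the proofs it gives.

The construction in [G13] attaches a vector space to a cycle by choosing a point on it. Iterating the operation then requires comparing such choices. We use all points of the cycle at once and impose (R) as a linear equation. This has three effects.

- The comodule isomorphism consists of forgetting and regrouping coordinates. Its proof needs no auxiliary groupoids, equivalences or transfers, and it does not use the comodule property of Atiyah's operation.
- Theorem B becomes a one-paragraph computation of invariants.
- The identities are proved as explicit isomorphisms of $\mathbb Z/2$-graded bundles. They therefore cover virtual classes, with no compactness or finite-order hypothesis.

Two ideas are borrowed besides that of [DMVV]. Using graded tensor powers for virtual bundles goes back to Atiyah [A]. Section 3 can be read as a version, for bundles, of the covering-space viewpoint of [BBS].

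No result from these papers is assumed. In §§2–4 we construct an operation $P$ and prove both theorems for it. In §5 we check that $P=P^{Tate}$.

## 2. The operation

From now on, bundles carry a parity grading $V=V^+\oplus V^-$, independent of the weight, and $[V]=[V^+]-[V^-]$. Every element of $K_{Tate}(X)$ has this form.

Tensor products follow the Koszul sign rule. Thus a tensor product indexed by a finite set is functorial for bijections of that set, and may be regrouped along any partition. The empty product is $\mathbb C$, even and of weight $0$.

### 2.1 The formula

Let $\gamma$ be a loop of $SX$ at $(x_i)_{i\in I}$. It permutes $I$, and we call the orbits its *cycles*. If $i$ lies in a cycle of length $k$, its *return loop* is

$$r_i(\gamma)=(\gamma^k)_i\colon x_i\to x_i .$$

An arrow $h\colon\gamma\to\gamma'$ of $\Lambda SX$ satisfies $h\gamma^k=\gamma'^kh$. So its components are arrows $h_i\colon r_i(\gamma)\to r_{hi}(\gamma')$ of $\Lambda X$. Given a rotation bundle $V$ on $X$, the arrow $h$ therefore acts on families of vectors $v_i\in V(r_i(\gamma))$ by

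$$(hv)_{hi}=h_iv_i.$$

This applies in particular to $h=\gamma$. For a cycle $c$ of $\gamma$ and a weight $w$, define

$$V_w(\gamma,c)=\Big\{v\in\bigoplus_{i\in c}V_{|c|w}(r_i(\gamma))\ :\ \gamma v=e(w)v\Big\}.\tag{1}$$

Write $V(\gamma,c)$ for the resulting weight-graded space, and put

$$PV(\gamma)=\bigotimes_{c\text{ a cycle of }\gamma}V(\gamma,c).\tag{2}$$

**Lemma 1.** *For each $i\in c$, the projection $V_w(\gamma,c)\to V_{|c|w}(r_i(\gamma))$ is an isomorphism.*

*Proof.* Let $k=|c|$. The operator $u=e(-w)\gamma$ permutes the $k$ summands in (1) cyclically. On the summand indexed by $j$, the operator $\gamma^k$ acts as $r_j(\gamma)$, which is multiplication by $e(kw)$ by (R). Hence $u^k=1$. So the fixed vectors of $u$ are exactly the sums $v+uv+\dots+u^{k-1}v$ with $v$ in the summand indexed by $i$. ∎

The permutation underlying $\gamma$ is locally constant in $\gamma$. Where it is constant, $r_i$ is continuous, and so are the projection in Lemma 1 and its inverse. Thus (1), and hence (2), defines a locally finite family of vector bundles.

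An arrow $h\colon\gamma\to\gamma'$ carries $V(\gamma,c)$ to $V(\gamma',hc)$, because $h\gamma=\gamma'h$. This gives a continuous action of $\Lambda SX$ on $PV$. The arrow $\gamma$ preserves each factor of (2) and acts on its weight $w$ part by $e(w)$. Since weights add, $PV$ satisfies (R). So **$PV$ is a rotation bundle on $SX$.**

### 2.2 Passage to K-theory

**Lemma 2.** *The class $[PV]$ depends only on $[V]$.*

*Proof.* Let $L$ have one even and one odd basis vector, both of weight $0$, and let $s$ exchange them. If $[V]=[V']$, then $V^+\oplus V'^-\oplus E\cong V'^+\oplus V^-\oplus E$ for some rotation bundle $E$, with parities forgotten. Hence

$$V\oplus(L\otimes U)\cong V'\oplus(L\otimes U'),$$

where $U=V'^-\oplus E$ and $U'=V^-\oplus E$ are regarded as even. It therefore suffices to show that adding $L\otimes U$ to $V$ does not change $[PV]$.

Construction (1) is additive, so

$$P\big(V\oplus(L\otimes U)\big)(\gamma)=\bigotimes_c\Big(V(\gamma,c)\oplus\big(L\otimes U(\gamma,c)\big)\Big)=\bigoplus_{m\ge0}Z_m(\gamma).$$

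Here $Z_m$ collects the terms with exactly $m$ factors of the second kind. Each $Z_m$ is a rotation bundle, and $Z_0=PV$.

Let $D_c$ act as $0\oplus(s\otimes1)$ on the factor indexed by $c$, with Koszul signs. Then $D=\sum_cD_c$ is odd, preserves weights and each $Z_m$, and commutes with the arrows of $\Lambda SX$. Odd operators on different factors anticommute, so $D^2=\sum_cD_c^2$. This is multiplication by $m$ on $Z_m$. For $m>0$, it follows that $D\colon Z_m^+\to Z_m^-$ is an isomorphism. Thus $\bigoplus_{m>0}Z_m$ has class zero. ∎

Define $P\colon K_{Tate}(X)\to K_{Tate}(SX)$ by $P[V]=[PV]$.

**Remark 3.** The same proof applies to two classical constructions:

- Atiyah's external power $TV$, with fibre $\bigotimes_iV(y_i)$ at a sequence $(y_i)$;
- the symmetric power $\mathrm{Sym}^nV=(V^{\otimes n})^{\Sigma_n}$, since $D$ commutes with $\Sigma_n$.

So their classes depend only on $[V]$. The binomial expansion of $(V\oplus V')^{\otimes n}$ shows that $[TV]$ and $\sum_n[\mathrm{Sym}^nV]t^n$ turn sums into products. For $T$, the product is induction from $\Sigma_m\times\Sigma_n$ to $\Sigma_{m+n}$. This rule is what defines Atiyah's operation $P^{At}$ and the operation $S_t$ on virtual bundles. Hence, for all parity-graded $V$,

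$$P^{At}[V]=[TV],\qquad S_t[V]=\sum_n[\mathrm{Sym}^nV]\,t^n .$$

## 3. Proof of Theorem A for $P$

**Naturality.** A functor $f$ satisfies $r_i(Sf(\gamma))=f(r_i(\gamma))$, so $P(f^*V)=(Sf)^*PV$. Naturality for the zigzags of functors that make up the orbifold category follows formally.

**Exponentiality.** The only loop of $S\emptyset$ has no cycles, so (2) gives $\mathbb C$. The cycles of a concatenation $\kappa(\gamma,\gamma')$ are those of $\gamma$ together with those of $\gamma'$. So (2) gives $\kappa^*P(V,V')\cong PV\boxtimes PV'$.

**The identity $\iota^*P=\mathrm{id}$.** For a one-term sequence, the equation in (1) is (R), which always holds. So $\iota^*PV=V$.

**The identity $P\circ P=\mu^*P$.** Put $W=PV$. Let $\Gamma$ be a loop of $SSX$ with index set $I$, and let $\gamma=\mu\Gamma$. The index set of $\gamma$ is a disjoint union of blocks $J_i$ for $i\in I$, possibly empty, with $\gamma J_i=J_{\Gamma i}$. So each cycle $d$ of $\gamma$ lies over a cycle $c$ of $\Gamma$. By (2),

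$$PW(\Gamma)=\bigotimes_cW(\Gamma,c),\qquad (\mu^*W)(\Gamma)=\bigotimes_cA_c,\quad\text{where }A_c=\bigotimes_{d\text{ over }c}V(\gamma,d).$$

It suffices to give a natural isomorphism $A_c\to W(\Gamma,c)$.

Let $k=|c|$ and $i\in c$. The return loop $R_i=r_i(\Gamma)$ is a loop of $SX$, namely the restriction of $\gamma^k$ to $J_i$. Its cycles are the sets $d\cap J_i$ with $d$ over $c$, and $|d|=k\,|d\cap J_i|$. Consequently

$$r_j(R_i)=r_j(\gamma)\qquad\text{for }j\in J_i .$$

Also, $\gamma v=e(w)v$ implies $\gamma^kv=e(kw)v$. So forgetting the coordinates outside $J_i$ defines a map

$$V_w(\gamma,d)\longrightarrow V_{kw}(R_i,\,d\cap J_i).$$

This map is an isomorphism. Indeed, for any $j\in d\cap J_i$, Lemma 1 shows that both sides project isomorphically onto $V_{|d|w}(r_j(\gamma))$. Tensoring over $d$ gives isomorphisms

$$\rho_i\colon(A_c)_w\longrightarrow W_{kw}(R_i).$$

If $J_i$ is empty, this is the identity of the empty tensor product.

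Forgetting coordinates commutes with every arrow $H$ of $\Lambda SSX$, that is,

$$H_i\circ\rho_i=\rho_{Hi}\circ\mu H.\tag{3}$$

Take $H=\Gamma$. Since $\mu\Gamma=\gamma$ acts on $(A_c)_w$ by $e(w)$, we get $\Gamma_i\,\rho_i(v)=e(w)\,\rho_{\Gamma i}(v)$ for $v\in(A_c)_w$. By (1), this says exactly that

$$\rho(v):=(\rho_i(v))_{i\in c}\quad\text{lies in }W_w(\Gamma,c).$$

Apply Lemma 1 to $W$. The projection $W_w(\Gamma,c)\to W_{kw}(R_i)$ is an isomorphism, and its composite with $\rho$ is the isomorphism $\rho_i$. Hence $\rho$ is an isomorphism.

The map $\rho$ is even and continuous in $\Gamma$, and it commutes with arrows by (3). Tensoring over $c$ gives $\mu^*PV\cong PPV$. ∎

## 4. Proof of Theorem B for $P$

Let $F=[V]$. Suppose $\sigma\in\Sigma_n$ has $n_k$ cycles of length $k$, and let $\gamma=\delta_n(\sigma,g)$. The centralizer

$$C(\sigma)=\prod_k\big((\mathbb Z/k)^{n_k}\rtimes\Sigma_{n_k}\big)$$

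acts on $PV(\gamma)$ through arrows whose components are identities, so it only permutes coordinates.

On a cycle $c$ of length $k$, every return loop equals $g^k$. The copy of $\mathbb Z/k$ belonging to $c$ shifts the coordinates of $V(\gamma,c)$ cyclically and acts trivially on the other factors of (2). Its invariants in weight $w$ are the constant families $(v,\dots,v)$ with $v\in V_{kw}(g^k)$ and $gv=e(w)v$. Thus

$$V(\gamma,c)^{\mathbb Z/k}=(\beta_kV)(g).$$

The group $\Sigma_{n_k}$ permutes the $n_k$ resulting factors. Hence, continuously and naturally in $g$,

$$PV(\gamma)^{C(\sigma)}\cong\bigotimes_k\mathrm{Sym}^{n_k}(\beta_kV)(g).$$

The conjugacy classes of all the $\Sigma_n$ correspond to the finitely supported sequences $(n_k)$, with $n=\sum_kkn_k$. Summing over them and using Remark 3 gives

$$\sum_n\varepsilon_!\delta_n^*P(F)\,t^n=\sum_{(n_k)}\ \prod_k[\mathrm{Sym}^{n_k}\beta_kV]\,t^{kn_k}=\prod_{k\ge1}S_{t^k}(\beta_kF).\qquad∎$$

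## 5. The operation is Ganter's

We recall her definition [G13, Definitions 3.13–3.15]. Let $\Phi_kX\subset\Lambda SX$ be the full subgroupoid of loops whose permutation is the standard cycle $(1\,2\cdots k)\in\Sigma_k$. Put $\Phi X=\coprod_{k\ge1}\Phi_kX$, and let $Q\colon S\Phi X\to\Lambda SX$ be concatenation. Then $P^{Tate}$ is defined by

$$Q^*P^{Tate}=P^{At}\circ\theta .$$

Here $\theta$ is additive, and its $k$th component is her $E_k^*s_k$. Written out, $\theta V$ is the following bundle on $\Phi_kX$:

- its weight $w$ fibre at $\gamma$ is $V_{kw}(r_1(\gamma))$;
- an arrow $h$ with trivial permutation acts by $h_1$;
- the arrow $\gamma$ acts in weight $w$ by $e(w)$.

These rules determine the action of every arrow, since a $k$-cycle generates its own centralizer in $\Sigma_k$.

**Proposition 4.** $P=P^{Tate}$.

*Proof.* First, $Q^*$ is invertible. Arrows of $\Lambda SX$ carry cycles to cycles. So $Q$ identifies $S\Phi X$ with the full subgroupoid of loops whose permutation is a block sum of standard cycles. For each permutation, fix a relabelling that conjugates it to such a block sum. Since permutations are locally constant, these relabellings give a continuous quasi-inverse of $Q$.

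Next, a loop $\gamma$ in $\Phi_kX$ has a single cycle. By Lemma 1, projection to the first coordinate is an isomorphism $(PV)_w(\gamma)\to V_{kw}(r_1(\gamma))$. Under it, an arrow $h$ with trivial permutation acts by $h_1$, and $\gamma$ acts by $e(w)$. So $PV|_{\Phi X}\cong\theta V$.

Finally, the cycles of $Q(\gamma_1,\dots,\gamma_m)$ are its $m$ blocks. So (2) gives $Q^*PV\cong T(PV|_{\Phi X})\cong T\theta V$. By Remark 3,

$$Q^*P[V]=P^{At}\theta[V]=Q^*P^{Tate}[V].\qquad∎$$

This completes the proofs of Theorems A and B.

## 6. Consequences

The applications of Theorem B in [G13] follow at once.

**The Witten class.** If $X$ is a space and $V$ is a vector bundle placed in weight $0$, then $\beta_kV=V$ for all $k$. Hence $S_t^{Tate}(V)=\prod_{k\ge1}S_{t^k}(V)$.

**Hecke operators.** The Adams operations are defined by $t\frac{d}{dt}\log S_t=\sum_{a\ge1}\psi_at^a$. After tensoring with $\mathbb Q$, Theorem B becomes

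$$S_t^{Tate}(F)=\exp\sum_{m\ge1}T_m(F)\,t^m,\qquad T_m=\sum_{ad=m}\frac1a\,\psi_a\beta_d .$$

For $X=\mathrm{pt}$ and $F=\sum_mc(m)q^m$, we have $\beta_kF=\sum_mc(km)q^m$. Theorem B then gives the product of [DMVV], without the elliptic variable:

$$S_t^{Tate}(F)=\prod_{k\ge1,\ m\ge0}(1-t^kq^m)^{-c(km)}.$$
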